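# A short proof of the Berman–Berndtsson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman and Berndtsson proved that the equation $g(\nabla\phi)\det D^2\phi=e^{-\phi}$, with gradient image a convex body $P$, is solvable exactly when $g\,dp$ has barycenter $0$ on $P$. The solution is unique up to translation, and its Legendre transform is Hölder continuous on $P$. We give a short proof of the full theorem that uses neither Prékopa's inequality nor optimal transport theory. One integration by parts gives both the barycenter condition and uniqueness. A weak solution comes from Jensen's inequality and one explicit competitor. As in the original proof, interior smoothness comes from Caffarelli's regularity theorem.

## 1. Introduction

Let $P\subset\mathbb R^n$ be a convex body whose interior $\Omega$ contains $0$. Write $D$ for its diameter and $h_P(x)=\max_{p\in P}p\cdot x$ for its support function. Let $g\in C^\infty(\Omega)$ satisfy $0<\inf g\le\sup g<\infty$. This covers every positive smooth function on $\mathbb R^n$.

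A *solution* is a smooth convex function $\phi:\mathbb R^n\to\mathbb R$ such that $\nabla\phi$ is a diffeomorphism onto $\Omega$ and
$$
g(\nabla\phi)\det D^2\phi=e^{-\phi}. \tag{1}
$$
Its Legendre transform is $\phi^*(p)=\sup_x\,(p\cdot x-\phi(x))$.

**Theorem** (Berman–Berndtsson [BB, Theorem 1.1]).

1. *A solution exists if and only if $\int_\Omega p\,g(p)\,dp=0$.*
2. *Any two solutions satisfy $\phi_1(x)=\phi_0(x-z)$ for some $z\in\mathbb R^n$.*
3. *If $\phi$ is a solution, then $\phi-h_P$ is bounded, and $\phi^*$ is Hölder continuous on $P$ with every exponent less than $1$.*

We prove part 3 with the optimal modulus of continuity:
$$
|\phi^*(p)-\phi^*(q)|\le C\,|p-q|\log\frac{2D}{|p-q|}\qquad(p\ne q\text{ in }P). \tag{2}
$$

### Previous proofs

Wang and Zhu [WZ] used the continuity method to treat the polytopes of toric Fano manifolds, with $g$ exponential. I know of three proofs of the general case.

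* Berman and Berndtsson [BB] use the functional $J$ of Section 4. They derive its coercivity from Prékopa's inequality along geodesics, a specially constructed reference potential, and a scaling argument. They obtain the equation by differentiating the energy of a convex envelope. Uniqueness comes from the equality case of the Prékopa–Leindler inequality.
* Cordero-Erausquin and Klartag [CK] prove existence and uniqueness of weak solutions for general measures in place of $g\,dp$. Their main tool is an above-tangent form of Prékopa's inequality, proved using the Brenier map.
* Santambrogio [S] reproves the result of [CK] by minimizing entropy plus a transport cost. He uses Kantorovich duality, Brenier's theorem and displacement convexity.

The last two are the simplest routes known to me. To give the Theorem, they must be followed by Caffarelli's regularity theorem and the Sobolev embedding argument of [BB].

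All three prove uniqueness by showing that every solution optimizes a functional, and that this functional is strictly convex or concave, modulo translations, along suitable paths. Recent quantitative uniqueness results [BR, MR] rest on stability estimates for the Prékopa–Leindler inequality.

### What is new

The contribution is the proof, which simplifies three steps.

* **Uniqueness uses no functional, interpolation or geometric inequality.** Let $H_0,H_1$ be the Hessians of the Legendre transforms of two solutions. Integration by parts shows that $\operatorname{tr}(H_1H_0^{-1})$ and $\operatorname{tr}(H_0H_1^{-1})$ both have mean $n$. Then $\lambda+\lambda^{-1}\ge2$ forces $H_0=H_1$. This is the main new point.
* **Coercivity follows from one pointwise bound.** A convex function $u\ge u(0)=0$ is at most half its mean on a fixed small ball.
* **The equation follows from one competitor,** a maximum of two convex functions. No first-variation formula for the Legendre transform and no duality theorem is needed.

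Several ingredients are borrowed. The functional $J$, the regularity bootstrap, and the use of moments of $e^{-\phi}$ to control $\phi^*$ come from [BB]. The compactness argument follows [CK]. The competitor imitates Minkowski's device of moving a face of a polytope.

Identity (6) below is Fathi's Stein kernel identity [Fa], which we reprove; I have not seen it used to prove uniqueness. That use is related to the proof of uniqueness of toric extremal metrics through convexity in the symplectic potential [G, D], but it needs no boundary conditions on $\partial P$. For Delzant polytopes, a link between exponential integrability and the modulus (2) appears in [CGSZ].

I do not treat the general measures of [CK, S].

## 2. Conventions and quoted results

Replacing $(g,\phi)$ by $(cg,\phi-\log c)$, we assume that $\mu=g\,dp$ is a probability measure on $\Omega$. We write $|E|$ for Lebesgue measure, $\partial w(x)$ for the subdifferential of a convex function $w$, and $\partial w(E)=\bigcup_{x\in E}\partial w(x)$. Constants $C$ may change from line to line.

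We use the following textbook facts [R, §§10, 23, 25]. A locally uniformly bounded sequence of convex functions on $\Omega$ has a pointwise convergent subsequence. A convex function $u:\Omega\to\mathbb R$ has a subgradient at every point and is differentiable almost everywhere. Its transform
$$u^*(x)=\sup_{p\in\Omega}\,(p\cdot x-u(p))$$
is finite and convex, with $\partial u^*(\mathbb R^n)\subset P$. For $p\in\Omega$,
$$
u(p)+u^*(x)=p\cdot x\iff x\in\partial u(p)\iff p\in\partial u^*(x). \tag{3}
$$

The only non-elementary input is standard interior regularity, which [BB] also quotes. We use it only in Step 3 of Section 4, to show that a weak solution already constructed is smooth.

**Interior regularity** (Caffarelli [C1, C2, C3], with Schauder theory for $k\ge1$; see also [Fi, Chapter 4]). *Let $U\subset\mathbb R^n$ be bounded, open and convex. Let $w\in C(\overline U)$ be convex and constant on $\partial U$. Suppose that $|\partial w(E)|=\int_E f$ for all Borel sets $E\subset U$, where $f$ lies between two positive constants. Then:*

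(a) *$w$ is strictly convex in $U$, and $w\in C^{1,\alpha}_{\rm loc}(U)$ for some $\alpha\in(0,1)$.*

(b) *If $f\in C^{k,\alpha}_{\rm loc}(U)$ with $k\ge0$ and $0<\alpha<1$, then $w\in C^{k+2,\alpha}_{\rm loc}(U)$ and $\det D^2w=f$.*

## 3. Necessity and uniqueness

Let $\phi$ be any solution, and put $u=\phi^*|_\Omega$. Then $u$ is smooth, $u^*=\phi$, and $\nabla u$ is the inverse of $\nabla\phi$. So $D^2u$ is positive definite and $D^2\phi=(D^2u)^{-1}\circ\nabla\phi$. By (1),
$$
\text{the substitution }p=\nabla\phi(x)\text{ carries }e^{-\phi}dx\text{ to }\mu. \tag{4}
$$
Fix $b>0$ with $\{|p|\le 2b\}\subset\Omega$. Since $u$ is bounded on this ball, $\phi(x)\ge2b|x|-C$. Therefore
$$
\int_\Omega e^{b|\nabla u|}\,d\mu=\int_{\mathbb R^n}e^{b|x|-\phi(x)}\,dx<\infty. \tag{5}
$$

**Lemma.** *If $v$ is smooth and convex on $\Omega$ and $\nabla v\in L^1(\mu)$, then*
$$
\int_\Omega\operatorname{tr}\big(D^2v\,(D^2u)^{-1}\big)\,d\mu=\int_\Omega p\cdot\nabla v\,d\mu. \tag{6}
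$$

*Proof.* Put $X=\nabla v\circ\nabla\phi$. Then $|X|e^{-\phi}$ is integrable by (4), and
$$\operatorname{div}X=\operatorname{tr}\big(D^2v\,(D^2u)^{-1}\big)\circ\nabla\phi\ \ge0.$$
Choose cutoffs $\chi_k\in C_c^\infty(\mathbb R^n)$ with $0\le\chi_k\uparrow1$ and $|\nabla\chi_k|\le C/k$. Integration by parts gives
$$
\int\chi_k\,(\operatorname{div}X)\,e^{-\phi}\,dx=\int(\chi_k\nabla\phi-\nabla\chi_k)\cdot X\,e^{-\phi}\,dx .
$$
Let $k\to\infty$. Monotone convergence applies on the left. Dominated convergence applies on the right, because $\nabla\phi$ is bounded. By (4), the limit is (6). ∎

**Necessity of the barycenter condition.** Taking $v$ linear in (6) gives $\int p\,d\mu=0$.

**Uniqueness.** Let $\phi_0,\phi_1$ be solutions, and put $u_i=\phi_i^*|_\Omega$ and $H_i=D^2u_i$. By (5), the Lemma applies with $u=u_i$ and $v=u_j$:
$$
\int\operatorname{tr}(H_jH_i^{-1})\,d\mu=\int p\cdot\nabla u_j\,d\mu\qquad(i,j\in\{0,1\}).
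$$
The right side does not depend on $i$, and the left side equals $n$ when $i=j$. So all these integrals equal $n$. With $A=H_1H_0^{-1}$, we obtain
$$
\int\operatorname{tr}\big(A+A^{-1}-2I\big)\,d\mu=0 .
$$
The matrix $A$ is similar to $H_0^{-1/2}H_1H_0^{-1/2}$, so it is diagonalizable with positive eigenvalues $\lambda_k$. The integrand is continuous and equals $\sum_k(\lambda_k-1)^2/\lambda_k$. Hence $A=I$ everywhere.

It follows that $u_1(p)=u_0(p)+z\cdot p+c$ for some $z$ and $c$, that is, $\phi_1(x)=\phi_0(x-z)-c$. Both $e^{-\phi_i}$ have integral $1$ by (4), so $c=0$. This proves part 2.

## 4. Existence

Assume $\int p\,d\mu=0$. For $\mu$-integrable convex functions $u:\Omega\to\mathbb R$, set
$$
J(u)=\int_\Omega u\,d\mu-\log\int_{\mathbb R^n}e^{-u^*}dx .
$$

### Step 1. $J$ has a minimizer

Adding $z\cdot p+c$ to $u$ replaces $u^*(x)$ by $u^*(x-z)-c$. By the barycenter condition, this leaves $J$ unchanged. Subtracting a supporting affine function at $0$, we may therefore assume $u\ge u(0)=0$. Call such a function *normalized*, and write $m=\int u\,d\mu$.

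By Jensen's inequality, $u(p)$ is at most the Lebesgue average of $u$ over any ball in $\Omega$ centered at $p$. Since $u\ge0$ and $\inf g>0$,
$$
0\le u(p)\le C\,m\operatorname{dist}(p,\partial P)^{-n}, \tag{7}
$$
with $C$ independent of $u$. In particular, $u\le Cm$ on a fixed ball about $0$. Also $u(sp)\le s\,u(p)$ for $0\le s\le1$. Hence $u\le m/2$ on a smaller ball $\{|p|\le a\}$, where $a>0$ is independent of $u$. Restricting the supremum defining $u^*$ to this ball gives
$$
u^*(x)\ge a|x|-\frac m2,\qquad\text{and so}\qquad J(u)\ge\frac m2-\log\int e^{-a|x|}dx. \tag{8}
$$

Take a normalized minimizing sequence $u_j$. By (8), the means $m_j$ are bounded. By (7), we may pass to a subsequence converging pointwise to a convex function $u:\Omega\to[0,\infty)$. The definition of the transform gives $\liminf u_j^*\ge u^*$, and (8) gives $e^{-u_j^*}\le Ce^{-a|x|}$. Two applications of Fatou's lemma yield
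$$
\int u\,d\mu\le\liminf\int u_j\,d\mu,\qquad \int e^{-u^*}dx\ge\limsup\int e^{-u_j^*}dx .
$$
So $u$ minimizes $J$. Add a constant to $u$ so that, with $\phi=u^*$, the measure $\nu=e^{-\phi}dx$ has mass $1$.

### Step 2. $\phi$ is a weak solution

For a nonempty compact set $E\subset\mathbb R^n$ and $t>0$, define convex functions on $\Omega$ by
$$
u_E(p)=\max_{x\in E}\,(p\cdot x-\phi(x)),\qquad v_t=\max(u,\;u_E+t).
$$
Since $u_E\le u$,
$$0\le v_t-u\le t\,\mathbf 1_{\{u<u_E+t\}}.$$
In particular, $v_t^*\le\phi$. If $x\in E$, then $v_t(p)\ge p\cdot x-\phi(x)+t$ for all $p$, so $v_t^*(x)\le\phi(x)-t$. Thus $v_t^*\le\phi-t\mathbf 1_E$, and
$$
0\le J(v_t)-J(u)\le t\,\mu\{u<u_E+t\}-\log\big(1+(e^t-1)\,\nu(E)\big).
$$
Divide by $t$ and let $t\downarrow0$. This gives
$$
\nu(E)\le\mu\{u=u_E\}=\mu\{\nabla u\in E\},
$$
where the equality follows from (3) and the almost everywhere differentiability of $u$.

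By inner regularity, $\nu(E)\le\mu\{\nabla u\in E\}$ holds for every Borel set $E$. Both sides are probability measures in $E$, so passing to complements gives equality. By (3), the sets $\{\nabla u\in E\}$ and $\partial\phi(E)$ differ only at points of $\partial P$ and points where $u$ is not differentiable. These form a Lebesgue null set. Hence
$$
\mu(\partial\phi(E))=\int_Ee^{-\phi}\,dx\qquad\text{for all Borel }E\subset\mathbb R^n. \tag{9}
$$

### Step 3. $\phi$ is a solution

By (8), the open convex sets $U=\{\phi<s\}$ are bounded, and they exhaust $\mathbb R^n$. By (9) and the bounds on $g$, the measure $E\mapsto|\partial\phi(E)|$ has a density between two positive constants on each $U$. By part (a) of interior regularity, $\phi$ is strictly convex and locally $C^{1,\alpha}$ on each $U$.

So $\nabla\phi$ is continuous and injective. Its image contains $\Omega$ by (3), since $u$ has a subgradient at every point. Its image lies in $\Omega$, because strict convexity gives
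$$\nabla\phi(x)\cdot e<\nabla\phi(x+e)\cdot e\le h_P(e)\qquad\text{for every }e\ne0.$$
Thus $\nabla\phi:\mathbb R^n\to\Omega$ is a bijection, and by (9) it carries $\nu$ to $\mu$. Consequently
$$
|\nabla\phi(E)|=\int_{\nabla\phi(E)}\frac{d\mu}{g}=\int_Ef\,dx,\qquad f=\frac{e^{-\phi}}{g(\nabla\phi)} .
$$
If $\phi\in C^{k+1,\alpha}_{\rm loc}(U)$, then $f\in C^{k,\alpha}_{\rm loc}(U)$, and part (b) gives $\phi\in C^{k+2,\alpha}_{\rm loc}(U)$. By induction from $k=0$, the function $\phi$ is smooth and satisfies (1). Since $\det D^2\phi>0$, the bijection $\nabla\phi$ is a diffeomorphism. This completes part 1.

## 5. Regularity up to the boundary

Let $\phi$ be a solution and $u=\phi^*|_\Omega$. We apply Morrey's averaging argument to (5). For $p\in\Omega$ and $0\le t<1$, set
$$
W(p,t)=\frac1{|\Omega|}\int_\Omega u\big((1-t)p+ty\big)\,dy .
$$
The set $(1-t)p+t\Omega$ is relatively compact in $\Omega$, so $W$ is smooth, and $W(p,0)=u(p)$. This set has volume $t^n|\Omega|$. For $t>0$, Jensen's inequality shows that the average of $|\nabla u|$ over it is at most
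$$
\frac1b\log\Big(\frac1{t^n|\Omega|}\int_\Omega e^{b|\nabla u|}\,dp\Big)\le C\log\frac2t ,
$$
where we used (5) and $\inf g>0$. Differentiating under the integral sign therefore gives
$$|\nabla_pW|+|\partial_tW|\le C\log(2/t).$$

For distinct $p,q\in\Omega$, put $t=|p-q|/D<1$. Following $W$ along the path $(p,0)\to(p,t)\to(q,t)\to(q,0)$, we get
$$
|u(p)-u(q)|\le2C\int_0^t\log\frac2s\,ds+C|p-q|\log\frac2t\le C'|p-q|\log\frac2t .
$$
This is (2) on $\Omega$. Since $\phi^*$ is convex and lower semicontinuous, $\phi^*(p)=\lim_{s\uparrow1}u(sp)$ for every $p\in P$. So (2) holds on $P$, and it implies Hölder continuity with every exponent less than $1$.

In particular, $u$ is bounded. Since $\phi=u^*$, we conclude that $|\phi-h_P|\le\sup_\Omega|u|<\infty$. This proves part 3 and completes the proof of the Theorem. ∎

## 6. Two remarks

**The modulus (2) is optimal.** For $P=[-1,1]$ and $g=\frac12$, the function $\phi(x)=2\log\big(2\cosh\frac x2\big)$ is a solution, and
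$$\phi^*(p)=(1+p)\log\tfrac{1+p}2+(1-p)\log\tfrac{1-p}2 .$$

**Step 1 gives the full coercivity estimate of [BB].** Replacing $m/2$ by $\delta m$ in the choice of $a$ gives $J(u)\ge(1-\delta)\int u\,d\mu-C_\delta$ for every $\delta>0$ and every normalized $u$. This is the Moser–Trudinger type inequality on which the original proof is built.
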